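\documentclass[review]{elsarticle}
\usepackage[leqno]{amsmath}
\usepackage{amssymb}

\newcommand{\pf}{\noindent{\em Proof: }}
\newcommand{\epf}{\hfill\hbox{\rule{3pt}{6pt}}\par\medskip}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{\mathcal T}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}

\begin{document}

\begin{frontmatter}

\title{A short proof that triplet covers determine binary trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A tree with positive edge lengths and no vertex of degree two is determined by the distances between its leaves. For a binary tree, far fewer distances are needed: it is enough to know, for each interior vertex, the three distances among some three leaves that have this vertex as their median. This `triplet cover' theorem is due to Gr\"unewald, Huber, Moulton and Steel, who proved it by a sequence of reductions on a minimal counterexample. We give a short and direct proof. It fixes one leaf, considers where the error in the distance from that leaf is largest, and applies the four-point condition once.
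\end{abstract}

\end{frontmatter}

\section{Introduction}

Evolutionary trees are often built from estimates of the distances between species. This rests on the classical fact that the leaf-to-leaf distances of a tree with positive edge lengths and no vertex of degree two determine both the tree and its lengths (see \cite[Chapter 7]{SS03}). In practice many of these distances are missing, and so one would like to know which sets of pairs of leaves are sufficient.

Dress, Huber and Steel \cite{DHS12} asked whether, for a binary tree, every `triplet cover' is sufficient. Such a set contains, for each interior vertex $v$, all three pairs from some triple of leaves with median $v$. Positive answers were first obtained for pointed covers \cite{DHS12}, for stable triplet covers \cite{HS14}, and for triplet covers of minimum size \cite{HMS17}. All of these are `shellable', meaning that the missing distances can be filled in one at a time, each from the other five distances on a set of four leaves (see also \cite{GLM04}).

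Gr\"unewald, Huber, Moulton and Steel \cite{GHMS18} settled the question in general, and also showed that a triplet cover need not be shellable. Theirs is the only earlier proof that we know of. It passes to a larger class of trees, in which interior vertices may be labelled and one vertex may carry several labels, and takes a counterexample that is minimal with respect to two parameters. Two preliminary claims and two cases then lead to a contradiction, by way of shortening and collapsing edges in both trees, deleting a label and rewriting the cover. Uniqueness of the edge lengths is taken from \cite{DHS12}.

Here we prove their theorem (Theorem~\ref{main}) by a maximum principle (Theorem~\ref{maxthm}). The argument changes neither the trees nor the cover, has no case analysis, and gives the tree and its edge lengths together. It needs only two textbook facts about tree distances, and we prove these as well (Lemma~\ref{classical}). First we fix our terminology, which follows \cite{GHMS18}.

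\subsection{Definitions}

Throughout, $X$ is a finite set with at least three elements, and $ab$ and $abc$ stand for the subsets $\{a,b\}$ and $\{a,b,c\}$ of $X$ of sizes two and three.

\begin{itemize}

\item A finite tree $T$ is a {\em phylogenetic $X$--tree} if its set of leaves is $X$ and each of its other ({\em interior}) vertices has degree at least 3. It is {\em binary} if these degrees all equal 3. We write $T\cong T'$ if some graph isomorphism from $T$ to $T'$ fixes every element of $X$.

\item If $\ell$ assigns a positive length to each edge of $T$, then $d_{(T,\ell)}(u,v)$ is the length of the path between the vertices $u$ and $v$.

\item The {\em median} of three distinct leaves is the unique interior vertex $v$ for which they lie in three different components of $T-v$. Every interior vertex is the median of some three leaves.

\item Let $\T\subseteq\binom{X}{2}$; its elements are called {\em cords}. A triple $abc$ {\em supports} $v$ if its median is $v$ and $ab$, $ac$, $bc$ are all cords. The set $\T$ is a {\em triplet cover} for a binary phylogenetic $X$--tree $T$ if every interior vertex of $T$ is supported by some triple.

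\item Let $\delta:X\times X\to\R$ be symmetric, with $\delta(x,x)=0$ for all $x$. We say that $\delta$ satisfies the {\em four-point condition} if, for all distinct $a,b,c\in X$ and all $r\in X$ (possibly one of $a,b,c$), the largest of the three sums
\begin{equation}\label{sums}
\delta(r,a)+\delta(b,c),\qquad \delta(r,b)+\delta(a,c),\qquad \delta(r,c)+\delta(a,b)
\end{equation}
occurs at least twice.

\end{itemize}

\section{The distances on a triplet cover determine all other distances}

The result to be proved is the following \cite[Theorem 2.1]{GHMS18}.

\begin{theorem}\label{main}
Let $T$ and $T'$ be phylogenetic $X$--trees with positive edge lengths $\ell$ and $\ell'$. Suppose that $T$ is binary, that $\T$ is a triplet cover for $T$, and that
$$d_{(T,\ell)}(x,y)=d_{(T',\ell')}(x,y)\quad\mbox{for every } xy\in\T.$$
Then $T\cong T'$, by an isomorphism that carries $\ell$ to $\ell'$.
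\end{theorem}

{\em Remark:} We do not assume that $T'$ is binary, nor that $\T$ is a triplet cover for $T'$.

\medskip

The next lemma is classical \cite{Bun74,SS03} and does not involve triplet covers. We include a proof to keep the paper self-contained. The representation of vertices used in Part (ii) is familiar from the theory of tight spans \cite{Dre84}.

\begin{lemma}\label{classical}
Let $T$ be a phylogenetic $X$--tree with positive edge lengths $\ell$, and let $d=d_{(T,\ell)}$.
\begin{itemize}
\item[{\rm (i)}] Let $a,b,c$ be distinct leaves with median $v$, and let $r$ be a leaf whose component in $T-v$ contains neither $a$ nor $b$. Then
$$d(r,a)+d(b,c)=d(r,b)+d(a,c)\ge d(r,c)+d(a,b),$$
and the inequality is strict if that component contains $c$. In particular, the restriction of $d$ to $X\times X$ satisfies the four-point condition.
\item[{\rm (ii)}] This restriction determines $T$ and $\ell$ up to isomorphism.
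\end{itemize}
\end{lemma}

\pf
{\em Part (i):} Put $p=d(v,a)+d(v,b)+d(v,c)$. For any leaf $r$,
\begin{equation}\label{tri}
d(r,a)+d(b,c)\le d(r,v)+d(v,a)+d(b,c)=d(r,v)+p,
\end{equation}
with equality exactly when $r$ and $a$ lie in different components of $T-v$. The same holds after permuting $a,b,c$, which gives the first assertion. The four-point condition follows, since at most one of $a,b,c$ lies in the component of $r$.

\medskip

\noindent{\em Part (ii):} Represent each vertex $v$ by the vector $(d(r,v))_{r\in X}$. If $v$ is the median of $a,b,c$, then (\ref{tri}) shows that $d(r,v)$ is the largest of the three sums in Part (i), minus $p=\frac12(d(a,b)+d(a,c)+d(b,c))$. So the set of all these vectors depends only on the distances between leaves. Moreover,
$$d(u,v)=\max_{r\in X}|d(r,u)-d(r,v)|$$
for all vertices $u,v$, as one sees from the triangle inequality and by extending the path from $u$ to $v$ until it reaches a leaf. Hence, if two trees have the same distances between leaves, then matching vertices with equal vectors gives a distance-preserving bijection that fixes $X$. This bijection is an isomorphism, because distinct vertices $u,v$ are adjacent exactly when no third vertex $w$ satisfies $d(u,w)+d(w,v)=d(u,v)$.
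\epf

\subsection{Proof of Theorem~\ref{main}}

By Lemma~\ref{classical}(ii), we need only show that $T$ and $T'$ give the same distance to every pair of leaves. By Lemma~\ref{classical}(i), this follows from the next theorem on taking $\delta$ to be the restriction of $d_{(T',\ell')}$ to $X\times X$.

\begin{theorem}\label{maxthm}
Let $\T$ be a triplet cover for a binary phylogenetic $X$--tree $T$ with positive edge lengths $\ell$, and let $d=d_{(T,\ell)}$. If $\delta$ satisfies the four-point condition and agrees with $d$ on every cord, then $\delta(r,x)=d(r,x)$ for all $r,x\in X$.
\end{theorem}

\pf
Fix $r\in X$, put
$$g(x)=\delta(r,x)-d(r,x)\qquad(x\in X),$$
and let $M$ be the set of leaves at which $g$ attains its maximum. Root $T$ at $r$. For each vertex $v\neq r$, let $Y_v$ be the set of leaves whose path to $r$ contains $v$.

\medskip

\noindent CLAIM: Each set $Y_v$ is either contained in $M$ or disjoint from $M$.

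\medskip

\noindent{\em Proof of claim:} If not, choose a vertex $v$ for which this fails, as far from $r$ as possible. Then $v$ is interior, and its two children $u,w$ can be named so that $Y_u\subseteq M$ and $Y_w\cap M=\emptyset$. A triple supporting $v$ consists of a leaf $a\in Y_u$, a leaf $b\in Y_w$, and a leaf $c$ (possibly $r$) in the component of $T-v$ that contains $r$. By Lemma~\ref{classical}(i),
$$d(r,a)+d(b,c)\;=\;d(r,b)+d(a,c)\;>\;d(r,c)+d(a,b).$$
As $bc$, $ac$ and $ab$ are cords, replacing $d$ by $\delta$ adds $g(a)$, $g(b)$ and $g(c)$, respectively, to these three sums. Since $a\in M$ and $b\notin M$, we have $g(a)>g(b)$ and $g(a)\ge g(c)$. So the first sum in (\ref{sums}) is strictly larger than each of the other two. This contradicts the four-point condition, and proves the claim.

\medskip

Now let $v$ be the neighbour of $r$, so that $Y_v=X-\{r\}$. A triple supporting $v$ contains $r$, so there is a cord $rs$, and $g(s)=0=g(r)$. Thus $r$ cannot be the only element of $M$, and the claim gives $X-\{r\}\subseteq M$. Therefore $g(x)=g(s)=0$ for all $x\in X$. As $r$ was arbitrary, the theorem follows, and with it Theorem~\ref{main}.
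\epf

\subsection{Further observations}

\begin{itemize}

\item[(1)] The version for general $X$--trees in \cite[Theorem 2.3]{GHMS18} also follows. An {\em $X$--tree} is a finite tree with a labelling map from $X$ to its vertices whose image includes every vertex of degree at most 2. It is {\em binary} if it arises from a binary phylogenetic $X$--tree $T_B$ by contracting some pendant edges, and its triplet covers are then defined to be those of $T_B$. The assertion is that Theorem~\ref{main} remains true for a binary $X$--tree $T$ and an arbitrary $X$--tree $T'$.

To see this, make the following change in both trees, simultaneously for all $x\in X$. If $x$ is the only label of a leaf, add 1 to the length of the edge at that leaf. Otherwise, move $x$ to a new leaf, joined to its old position by an edge of length 1. This produces two phylogenetic $X$--trees, the first being $T_B$, and increases every distance between distinct labels by 2. By Theorem~\ref{main}, the new trees are isomorphic and have the same edge lengths. Shortening each pendant edge by 1 and contracting the edges of length 0 recovers $(T,\ell)$ and $(T',\ell')$, so these are isomorphic too.

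\item[(2)] The four-point condition also underlies the shelling arguments of \cite{DHS12,HS14,HMS17}. A shelling step needs five of the six distances on four leaves to be known. The proof of the claim needs only the three within $abc$, because the choice of $M$ supplies enough information about the three distances from $r$. This is why non-shellable covers cause no difficulty.

\item[(3)] Proving uniqueness by examining where the difference of two solutions is largest is a standard device, best known for harmonic functions. An induction over the sets $Y_v$ is used in \cite[Theorem 3.4(ii)]{GHMS18} for a different purpose, namely to show that the graph $(X,\T)$ is 2-connected. There is also a parallel in tropical geometry, where the four-point condition appears as a Pl\"ucker relation \cite{SS04}. For fixed $r$, each supporting triple imposes a tropical linear equation on the unknowns $\delta(r,x)$. The pairs $ab$, one for each interior vertex, then play a role like that of the linkage tree used to solve such systems in \cite{RST05}.

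\end{itemize}

\end{document}
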